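\documentclass[a4paper,11pt]{article}

\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of the claim:}\ }{\hfill $\blacksquare$\par\medskip}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Sub}{\mathbf{Sub}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\closure}[2]{{}^{#1}\overline{#2}}

\title{The Chabauty closure of the set of simple groups\\ acting on a tree}
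\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $T$ be a locally finite tree on which $\Aut(T)$ acts minimally. We determine the Chabauty closure of the set of all topologically simple closed subgroups of $\Aut(T)$, with no restriction on the number of orbits. If $\Aut(T)$ fixes no end, the closure consists of the finite simple groups and of the groups having no non-trivial finite quotient that kills all but finitely many orbits of vertex stabilizers. For these trees, this answers a question of Caprace and Radu, who treated groups with boundedly many orbits. We also give a criterion for non-minimal trees, and we show that the topologically simple Weyl-transitive groups of an infinite irreducible locally finite thick building form a Chabauty-closed set.
\end{abstract}

{\footnotesize
\tableofcontents
}

\section{Introduction}
\begin{flushright}
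\begin{minipage}[t]{0.5\linewidth}\itshape\small
Tu penches, grand Platane, et te proposes nu

\hfill\upshape (Paul Val\'ery, \emph{Charmes}, 1922)
\end{minipage}
\end{flushright}

Since the work of Tits \cite{Tits}, locally finite trees have supplied a great variety of simple locally compact groups. Those acting on a given tree $T$ are points of the compact space $\Sub(\Aut(T))$ of closed subgroups of $\Aut(T)$, equipped with the Chabauty topology. Caprace and Radu \cite{CR} asked \textit{which closed subgroups of $\Aut(T)$ are limits of topologically simple ones}, and they found the answer for cocompact groups. Write $H^{(\infty)}$ for the intersection of the open subgroups of finite index in $H$. Their main result \cite[Theorem~1.1]{CR} says that if $T$ has no leaves, then a group with at most $C$ orbits of vertices is such a limit if and only if $H=H^{(\infty)}$. The bound on the orbits is essential to their method, which rests on uniform tree lattices and on $k$-closures. The purpose of this paper is to remove it.

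The answer has to take a different form, since a residually finite group can be a limit of infinite simple groups. Let $H$ act on a graph. We call a homomorphism $\varphi\colon H\to F$ \textbf{finitely ramified} if $\varphi(H_v)=1$ for all vertices $v$ outside finitely many $H$-orbits. A group of automorphisms of $T$ is \textbf{minimal} if it preserves no proper non-empty subtree, and \textbf{geometrically dense} if in addition it fixes no end. Throughout, quotient maps are continuous, and the trivial group counts as simple.

\begin{theorem}\label{thm:main}
Let $T$ be a locally finite tree such that $\Aut(T)$ is geometrically dense. A closed subgroup $H\leq \Aut(T)$ is a Chabauty limit of topologically simple closed subgroups if and only if $H$ is a finite simple group or $H$ has no non-trivial finitely ramified finite quotient.

Moreover, if $\Aut(T)$ is non-discrete, then every group of the second kind is a limit of non-discrete abstractly simple groups. These can be chosen cocompact, hence compactly generated, as soon as $\Aut(T)$ has one cocompact topologically simple closed subgroup.
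\end{theorem}

All the assertions apply, for instance, to every semi-regular tree with degrees $\geq 3$. On such a tree, every infinite topologically simple group is thus a limit of compactly generated abstractly simple groups.

If $\Aut(T)$ is minimal and fixes an end, then all the simple groups turn out to be finite, and we describe their limits in Proposition~\ref{prop:end}. Hence the question is settled whenever $\Aut(T)$ is minimal. This covers every tree for which \cite[Theorem~1.1]{CR} is not vacuous, because a cocompact group of automorphisms of a leafless tree is minimal.

For cocompact $H$ every quotient is finitely ramified, so we recover the condition $H=H^{(\infty)}$. For non-cocompact $H$ the condition means that $H$ is \textit{generated at infinity}: given a vertex $o$, we have
$$H=\langle H_v \mid d(v,Ho)>R\rangle \quad\text{for every } R\geq 0$$
(see Corollary~\ref{cor:infinity}). For example, the residually finite lattice $\mathrm{PSL}_2(\F_p[t])$ of the $(p+1)$-regular tree is generated by elementary matrices, each of which fixes a ray going into the cusp (see \cite[\S II.1.6]{Serre}). It is therefore a limit of compactly generated simple groups. By contrast, no uniform lattice is a limit of simple groups.

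\medskip

We next drop minimality. By \cite[Lemma~5.14]{CR}, a further obstruction appears when $T$ has leaves. We consider limits of simple groups containing a hyperbolic element. When $T$ has bounded degree, these are all the infinite topologically simple groups (Lemma~\ref{lem:Kegel}). They exist only if $\Aut(T)$ fixes no end and induces a non-discrete group on a minimal invariant subtree $X$ (see \S\ref{sub:general}). Let $q\in\{2,3,\dots,\infty\}$ be the supremum, over the edges $e$ of $X$, of the sizes of the orbits of $\Aut(T)_e$ on the neighbors in $X$ of an endpoint of $e$. Call a finite group \textbf{$q$-bounded} if each of its composition factors embeds in $\Sym(m)$ for some integer $m\leq q$.

\begin{theorem}\label{thm:general}
Let $T$ be a locally finite tree such that $\Aut(T)$ fixes no end and induces a non-discrete group on a minimal invariant subtree $X$. If $H\in\Sub(\Aut(T))$ is a limit of topologically simple groups containing hyperbolic elements, then:
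\begin{enumerate}[(i)]
\item no non-trivial finite quotient of $H$ is finitely ramified for the action on $X$;
\item for each edge $e$ of $X$, every finite quotient of $H_e$ is $q$-bounded.
\end{enumerate}
The converse holds if the action of $H$ on $X$ is faithful or is not cocompact.
\end{theorem}

The converse is false in the remaining case, where $H$ is cocompact and unfaithful on $X$ (Remark~\ref{rem:fails}), and we have no criterion there. Nor do we describe the limits of simple groups without hyperbolic elements on non-minimal trees.

\medskip

To see that our conditions are necessary, we show directly that a finitely ramified quotient is inherited by all nearby subgroups. No lattice is involved, so the argument also applies to other graphs. A connected graph is \textbf{coarsely simply connected} if its fundamental group is normally generated by loops of bounded length.

\begin{theorem}\label{thm:graphs}
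Let $\Lambda$ be a locally finite, coarsely simply connected graph, and let $H_n\to H$ in $\Sub(\Aut(\Lambda))$ with $H$ cocompact. Then every finite quotient of $H$ is a quotient of $H_n$ for all large $n$. In particular
$$[H:H^{(\infty)}]\leq\liminf_{n\to\infty}\,[H_n:H_n^{(\infty)}].$$
\end{theorem}

The inequality is proved in \cite[Theorem~1.3]{CR} for all locally finite connected graphs, provided that every $H_n$ contains a conjugate of one fixed cocompact group. It fails if both hypotheses are omitted (Remark~\ref{rem:graphs}). For buildings, Caprace and Radu could dispense with the common subgroup when the Weyl group is virtually free. Theorem~\ref{thm:graphs} does so for every type (Corollary~\ref{cor:buildings}).

The main step towards sufficiency is Proposition~\ref{prop:completion}. We cut out a subtree on which an open subgroup of $H$ acts cocompactly, and we tile $T$ with copies of it, separated by pieces on which no constraint is imposed. The symmetry group of the tiling is simple. This is reminiscent of the reflection trick of Davis \cite{Davis}. A related use of independence, producing simple groups with prescribed subquotients on trees that need not be locally finite, appears in the work of Reid and Smith \cite{RS}. Here the tree is imposed, and so is the action on a large ball.

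\section{Chabauty neighborhoods and half-trees}

All graphs are connected and locally finite. We write $B(v,r)$ for the ball of radius $r$ around a vertex $v$, and $H_e$ for the subgroup of $H$ fixing both endpoints of an edge $e$. An action of a locally compact group on a graph is \textbf{proper} if the vertex stabilizers are compact and open.

Let $A$ be a totally disconnected locally compact group and $H\in\Sub(A)$. The sets
$$\{J\in\Sub(A)\mid (J\cap K)U=(H\cap K)U\},$$
where $U$ is a compact open subgroup and $K$ is a finite union of cosets $kU$, form a base of neighborhoods of $H$ (compare \cite[Lemma~2.5]{CR}). For automorphism groups of a graph with base vertex $o$, we say that $H$ and $J$ \textbf{agree at scale $n$} if their elements moving $o$ by at most $n$ have the same set of restrictions to $B(o,n)$. Then $H_i\to H$ if and only if, for each $n$, almost all $H_i$ agree with $H$ at scale $n$.

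Let $T$ be a tree. For an oriented edge $e$, the \textbf{half-tree} $Z_e$ is the component of $T\setminus e$ containing the terminus of $e$. For a subtree $Y$, we denote by $\delta Y$ the set of oriented edges with origin in $Y$ and terminus outside $Y$, and by $\widehat Y$ the union of $Y$ and these edges. Given $G\leq\Aut(T)$ and a half-tree $Z$, let $G(Z)$ be the group of elements of $G$ fixing every vertex outside $Z$. We write $G^{+}$ for the subgroup generated by all the $G_e$, and $G^{++}$ for the subgroup generated by all the $G(Z)$.

\begin{lemma}\label{lem:standard}
Let $T$ have at least three ends and let $G\leq\Aut(T)$.
\begin{enumerate}[(1)]
\item $G$ is minimal if and only if every orbit of vertices meets every half-tree. In that case $T$ has no leaves, and every edge lies on the axis of a hyperbolic element of $G$.
\item If $G$ is geometrically dense, so is every non-trivial subgroup normalized by $G$.
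\item If $G$ is geometrically dense, then every half-tree contains the axis of a hyperbolic element of $G$, and it contains a $G$-translate of any other half-tree.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), see \cite[Lemmes~4.1 and~4.4]{Tits} and \cite[\S2.2]{MV}. Assertion (3) is also well known. Given $Z$, choose a hyperbolic $g\in G$ with attracting end in $Z$, and let $\xi$ be its repelling end. Since $G$ fixes no end and preserves no line, it has two hyperbolic elements with no common end. One of their axes avoids $\xi$, and a power of $g$ sends it into $Z$. Given a half-tree $Z'$, a hyperbolic element with axis outside $Z'$ produces pairwise disjoint translates of $Z'$. One of them avoids $\xi$, and a power of $g$ sends it into $Z$.
\end{proof}

The next lemma is the abstract form of a theorem of M\"oller and Vonk \cite{MV}. The commutator argument goes back to Tits.

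\begin{lemma}\label{lem:simple}
Let $G\leq\Aut(T)$ be closed and geometrically dense. If $G^{++}\neq1$, then $G^{++}$ is abstractly simple, non-discrete and geometrically dense.
\end{lemma}

\begin{proof}
The tree has at least three ends, since otherwise it is a vertex, an edge or a line, and $G^{++}=1$. Let $1\neq N\unlhd G^{++}$. By Lemma~\ref{lem:standard}, both groups are geometrically dense. Let $a\in G(Z)$, and choose a hyperbolic $g\in N$ with axis outside $Z$. The half-trees $g^nZ$ with $n\geq0$ are pairwise disjoint and lie in a common half-tree. Hence $b=\prod_{n\geq0}g^nag^{-n}$ belongs to $G^{++}$, and $a=bgb^{-1}g^{-1}\in N$. Thus $N=G^{++}$. Since $g^nag^{-n}\to1$, this group is non-discrete.
\end{proof}

Following Banks, Elder and Willis \cite{BEW}, the \textbf{$k$-closure} $\closure{k}{H}$ of $H\leq\Aut(T)$ consists of the automorphisms that agree with some element of $H$ on each ball of radius $k$. It is a closed group, and $\closure{k}{H}\to H$ when $H$ is closed \cite[\S3]{CR}. We call $A$ \textbf{$1$-closed} if $A=\closure{1}{A}$. An example is $\Aut(T)$. If $A$ is $1$-closed and $a\in A_e$, then the automorphism equal to $a$ on $Z_e$ and trivial elsewhere lies in $A$. Hence $A^+=A^{++}$. Moreover $A^+$ is again $1$-closed, because two elements of $A$ that agree on an edge lie in the same coset of $A^+$.

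\section{Finitely ramified quotients}

In this section we prove that the conditions of Theorem~\ref{thm:main} are necessary, and we establish Theorem~\ref{thm:graphs}. For a totally disconnected locally compact group $A$ acting properly on a graph, we set
$$\RR(A)=\{H\in\Sub(A)\mid H\text{ has no non-trivial finitely ramified finite quotient}\}.$$
Note that $\varphi\colon H\to F$ is finitely ramified if and only if there is $R$ such that $\varphi(H_v)=1$ whenever $d(v,Ho)>R$.

\subsection{Extending partial homomorphisms}

The following lemma is a variation on the covering argument of Macbeath \cite{Macbeath}. Compact presentations play a similar role in the local rigidity theorems of Gelander and Levit \cite{GL}.

\begin{lemma}\label{lem:extension}
Let a group $J$ act on a graph $\Lambda$, let $o$ be a vertex and let $R\geq0$. Call a vertex \textbf{near} if it is within distance $R$ of $Jo$, and \textbf{far} otherwise. Set $S=\{j\in J\mid d(o,jo)\leq2R+1\}$. Let $\chi$ be a map from $S$ to a group $F$ such that $\chi(st)=\chi(s)\chi(t)$ whenever $s,t,st\in S$. Assume that:
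\begin{enumerate}[(a)]
\item $\chi(J_e)=1$ for each edge $e$ joining a vertex of $B(o,R)$ to a far vertex;
\item $\pi_1(\Lambda)$ is normally generated by loops each contained in some ball $B(jo,R)$ with $j\in J$.
\end{enumerate}
Then $\chi$ extends to a homomorphism $\psi\colon J\to F$ such that $\psi(J_x)=1$ for every far vertex $x$.
\end{lemma}

\begin{proof}
For a near vertex $x$, put $J(x)=\{j\in J\mid d(jo,x)\leq R\}$. Let $P_x$ be the set of functions $u\colon J(x)\to F$ satisfying
\begin{equation}\label{eq:rule}
u(j')=u(j)\chi(j^{-1}j')
\end{equation}
for all $j,j'\in J(x)$. By the multiplicativity of $\chi$, the group $F$ acts simply transitively on $P_x$ by left multiplication. An element $g\in J$ maps $P_x$ to $P_{gx}$ by $(gu)(j)=u(g^{-1}j)$. For a far vertex $x$, put $P_x=F$, and let $g\colon P_x\to P_{gx}$ be the identity. The actions of $J$ and $F$ commute.

We attach to each edge $e=\{x,y\}$ an $F$-equivariant identification of $P_x$ with $P_y$, in a $J$-invariant way.
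\begin{itemize}
\item If $x$ and $y$ are near, then $j^{-1}j'\in S$ for all $j,j'\in J(x)\cup J(y)$. We identify $u\in P_x$ with $u'\in P_y$ when both are restrictions of one function on $J(x)\cup J(y)$ satisfying \eqref{eq:rule}.
\item If $x$ and $y$ are far, we use the identity of $F$.
\item If $x$ is near and $y$ is far, then the stabilizer of $e$ is $J_e$, and it acts trivially on $P_x$ and $P_y$. Indeed, after a translation we have $1\in J(x)$, and (a) gives $(gu)(1)=u(1)\chi(g^{-1})=u(1)$ for $g\in J_e$. So we may choose the identification for one edge in each orbit and transport it by $J$.
\end{itemize}

Along a path inside $B(jo,R)$, these identifications preserve the value $u(j)$. By (b), the holonomy around every loop is therefore trivial. Hence $F$ acts simply transitively on the set of families $\sigma=(\sigma_x)\in\prod_xP_x$ compatible with all the identifications. The group $J$ acts on this set and commutes with $F$. Let $\sigma$ be the family with $\sigma_o(1)=1$, and define $\psi$ by $g^{-1}\sigma=\psi(g)\sigma$. This is a homomorphism. If $x$ is far, then $J_x$ acts trivially on $P_x$, so $\psi(J_x)=1$.

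Finally, let $s\in S$. We have $\psi(s)=(s^{-1}\sigma)_o(1)=\sigma_{so}(s)$. A geodesic from $o$ to $so$ consists of a segment in $B(o,R)$ and a segment in $B(so,R)$, which share a vertex or are joined by an edge. Thus $\sigma_{so}(s)=\sigma_o(1)\chi(s)=\chi(s)$.
\end{proof}

\begin{proposition}\label{prop:open}
Let $A$ be a totally disconnected locally compact group acting properly on a graph $\Lambda$. Let $H\in\Sub(A)$, and let $\varphi\colon H\to F$ be a finitely ramified finite quotient. Suppose that $\Lambda$ is a tree, or that $\Lambda$ is coarsely simply connected and $H$ is cocompact. Then every $J\in\Sub(A)$ close enough to $H$ has a finitely ramified quotient isomorphic to $F$.

In particular, $\RR(A)$ is closed when $\Lambda$ is a tree.
\end{proposition}

\begin{proof}
Put $K=\{a\in A\mid d(o,ao)\leq2R+1\}$. We take $R$ so large that $\varphi(H\cap K)=F$ and that $\varphi(H_v)=1$ whenever $d(v,Ho)>R$. In the second case we also require $R\geq C+m$, where every vertex is within distance $C$ of $Ho$, and $\pi_1(\Lambda)$ is normally generated by loops of length at most $m$.

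Choose a compact open subgroup $V\leq A$ fixing $B(o,R+1)$ pointwise, with $\varphi(H\cap V)=1$. The group $U=\bigcap_{k\in K}kVk^{-1}$ is open, since $K$ is a finite union of cosets $kV$. Let $J$ satisfy $(J\cap K)U=(H\cap K)U$. In particular, $Jo$ and $Ho$ have the same intersection with $B(o,2R+1)$.

For $s\in S=J\cap K$, put $\chi(s)=\varphi(h)$, where $h\in H\cap K$ and $s\in hU$. This is well defined, and $\chi(S)=F$. If $s\in h_1U$, $t\in h_2U$ and $st\in h_3U$ all lie in $S$, then $st\in h_1Uh_2U\subseteq h_1h_2V$. Hence $h_3^{-1}h_1h_2\in H\cap V$, and $\chi(st)=\chi(s)\chi(t)$.

We check condition (a) of Lemma~\ref{lem:extension}. Let $e$ join a vertex of $B(o,R)$ to a vertex $y$ with $d(y,Jo)>R$. Any vertex within distance $R$ of $y$ lies in $B(o,2R+1)$, so $d(y,Ho)>R$ as well. If $s\in J_e$ and $s\in hU$, then $h$ fixes $y$ because $U$ does. Thus $\chi(s)=\varphi(h)=1$.

Condition (b) is vacuous for a tree. In the second case, every vertex is within distance $C$ of $Jo$. Otherwise some vertex $x$ would satisfy $d(x,Jo)=d(x,o)=C+1$, while a point of $Ho$ within distance $C$ of $x$ lies in $B(o,2C+1)$, hence in $Jo$. So every loop of length at most $m$ lies in a ball $B(jo,R)$, and (b) holds.

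Lemma~\ref{lem:extension} now gives a finitely ramified surjection $J\to F$. It is continuous because it is trivial on $J\cap U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Every finite quotient of $H$ is finitely ramified, so Proposition~\ref{prop:open} gives the first assertion. The second follows because $[H:H^{(\infty)}]$ is the supremum of the orders of the finite quotients of $H$.
\end{proof}

\begin{remark}\label{rem:graphs}
Theorem~\ref{thm:graphs} fails for general graphs, even for simply transitive groups. We use central extensions in the manner of de la Salle and Tessera \cite{dlST}.

Let $Q$ be Higman's group \cite{Higman}, which is finitely generated, infinite, torsion-free and without non-trivial finite quotients. Let $I$ be the augmentation ideal of $\F_2[Q]$. The group $\Gamma=I\rtimes Q$ is finitely generated, and $[I,Q]=I$ because $Q$ is perfect. For $1\neq g\in Q$, the bilinear form $\beta_g(a,b)=\sum_xa(x)b(xg)$ on $I$ is $Q$-invariant. Let $E_g$ be the set $I\times\F_2$ with the product
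$$(a,s)(b,t)=(a+b,\,s+t+\beta_g(a,b)).$$
Then $\Gamma_g=E_g\rtimes Q$ is a central extension of $\Gamma$ with underlying set $\Gamma\times\F_2$.

The central involution of $\Gamma_g$ is a commutator, since $\beta_g(a,b)\neq\beta_g(b,a)$ for $a=1+g^3$ and $b=g+g^6$. A finite quotient of $\Gamma_g$ kills $Q$, so it is generated by the image of that involution. It is thus abelian, and hence trivial.

Define a graph $\Lambda$ on $\Gamma\times\F_2$ by joining two vertices when their projections are adjacent in a fixed Cayley graph of $\Gamma$. Every $\Gamma_g$ acts simply transitively on $\Lambda$. As $g\to\infty$ we have $\beta_g\to0$ pointwise, so $\Gamma_g\to\Gamma\times\Z/2\Z$. This limit has a quotient of order~$2$.
\end{remark}

\subsection{Generation at infinity}

\begin{lemma}\label{lem:key}
Let $A$ be a totally disconnected locally compact group acting properly on a tree $T$. Let $H\in\RR(A)$ and $R\geq0$. Let $Y$ be the component containing $o$ of the subgraph spanned by the vertices within distance $R$ of $Ho$, and let $L$ be the stabilizer of $Y$ in $H$.
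\begin{enumerate}[(1)]
\item $L$ is open in $H$, contains every element of $H$ moving $o$ by at most $2R+1$, and acts cocompactly on $Y$.
\item The only open normal subgroup of $L$ that contains $L_f$ for all $f\in\delta Y$ is $L$ itself.
\item If $H$ is not cocompact on $T$, then $\delta Y\neq\varnothing$ and $L=\langle L_f\mid f\in\delta Y\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\{h\in H\mid d(o,ho)\leq2R+1\}$. For $s\in S$, the geodesic from $o$ to $so$ lies in $Y$, so $S\subseteq L$. If a ball $B(ho,R)$ with $h\in H$ meets $Y$, then $ho\in Y$ and $h\in L$. Hence $Y=L\cdot B(o,R)$, which proves (1). By covering a path from $o$ to $ho$ with such balls, we also see that $S$ generates $L$.

Suppose that $N$ is a proper open normal subgroup of $L$ containing all the $L_f$. Replacing $N$ by $\langle N_y\mid y\in Y\rangle$, we may assume that $N\backslash Y$ is a tree \cite[\S I.5.4]{Serre}. The discrete group $L/N$ acts on this tree cocompactly and with finite stabilizers. It is therefore virtually free, hence residually finite. So $L$ has a non-trivial finite quotient $\varphi$ killing all the $L_f$. An edge from $B(o,R)$ to a vertex at distance more than $R$ from $Ho$ belongs to $\delta Y$, and $H_f=L_f$ for $f\in\delta Y$. By Lemma~\ref{lem:extension}, the map $\varphi|_S$ extends to a finitely ramified homomorphism on $H$. The extension is continuous because $H_o\subseteq S$, and non-trivial because $S$ generates $L$. This contradicts $H\in\RR(A)$ and proves (2).

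If $H$ is not cocompact, then $Y\neq T$ by (1). The subgroup of $L$ generated by the $L_f$ is then open and normal, so (3) follows from (2).
\end{proof}

\begin{corollary}\label{cor:infinity}
Let $A\leq\Aut(T)$ be closed and let $H\in\Sub(A)$.
\begin{enumerate}[(1)]
\item If $H\in\RR(A)$, then $H\leq A^+$.
\item If $H$ is cocompact, then $H\in\RR(A)$ if and only if $H$ has no non-trivial discrete quotient.
\item If $H$ is not cocompact, then $H\in\RR(A)$ if and only if $H=\langle H_v\mid d(v,Ho)>R\rangle$ for every $R\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The groups $L$ of Lemma~\ref{lem:key} exhaust $H$ as $R\to\infty$. For (1), apply part (2) of that lemma to $L\cap A^+$. For (2), take $R$ so large that $Y=T$. For (3), use part (3) of the lemma, noting that $L_f$ fixes the terminus of $f$, which is at distance $R+1$ from $Ho$. The converse implications are clear.
\end{proof}

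\section{Trees}

\subsection{Completing a cocompact action on a subtree}

Throughout this subsection, $A\leq\Aut(T)$ is $1$-closed and geometrically dense, and $A=A^+\neq1$. As $A$ is generated by vertex stabilizers, it acts without inversion and $A\backslash T$ is a tree.

For an oriented edge $f$, delete from $T$ all the geometric edges in the $A$-orbit of $f$, and let $W_f$ be the component containing the terminus of $f$. An oriented edge \textbf{enters} a subtree $W$ if its reverse lies in $\delta W$.

\begin{lemma}\label{lem:joint}
Let $W=W_f$, and let $C$ be the stabilizer of $W$ in $A$.
\begin{enumerate}[(1)]
\item $C$ is transitive on the edges entering $W$. There are at least two such edges, and $W$ contains no half-tree.
\item $C$ is generated by the groups $A_e$, where $e$ runs over the edges of $\widehat W$.
\item If $A$ is cocompact on $T$, then $C$ is cocompact on $W$.
\end{enumerate}
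\end{lemma}

\begin{proof}
The group $A$ permutes the components, so any element of $A$ sending a vertex of $W$ into $W$ lies in $C$. This gives (3).

Let $\bar f$ be the reverse of $f$. The image of $f$ separates the tree $A\backslash T$, and $W$ projects to the side of its terminus. Hence no translate of $\bar f$ enters $W$. Every entering edge is thus of the form $af$, and then $a\in C$. By Lemma~\ref{lem:standard}, every half-tree contains a translate of $f$, so $W$ contains no half-tree. In particular $W\neq Z_f$, so $f$ is not the only entering edge. This proves (1).

Collapsing each component to a point yields an $A$-tree whose quotient is a segment. Thus $A=C*_{A_f}C'$, where $C'$ is the stabilizer of $W_{\bar f}$. The subgroup $N$ generated by the groups in (2) is normal in $C$ and contains $A_f$. So $C\to C/N$ extends to a homomorphism on $A$ that is trivial on $C'$. Every edge of $T$ has a translate in $\widehat W$ or in $W_{\bar f}$, so this homomorphism kills $A^+=A$. Hence $N=C$.
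\end{proof}

\begin{proposition}\label{prop:completion}
Let $Y$ be a proper subtree of $T$. Let $L\leq A$ be a closed subgroup that preserves $Y$, acts cocompactly on $Y$, and is generated by the groups $L_f$ with $f\in\delta Y$. Then there is a closed subgroup $G\leq A$ with the following properties.
\begin{enumerate}[(1)]
\item $G$ is abstractly simple, non-discrete and geometrically dense.
\item Every $g\in G$ with $gY\cap Y\neq\varnothing$ preserves $Y$, and the stabilizer of $Y$ in $G$ induces the same group on $Y$ as $L$.
\item If $A$ is cocompact on $T$, then so is $G$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first partition the vertices of $T$ into subtrees, called \textbf{parts}, of two kinds. A \textbf{tile} $M$ comes with a chart $a_M\in A$ such that $M=a_MY$. A \textbf{joint} $W$ comes with a type $\tau(W)\in\delta Y$.

Start with the tile $Y$ and $a_Y=1$. Whenever $M$ is a tile and the terminus of $f\in\delta M$ is not yet covered, add the joint $W=W_f$, of type $a_M^{-1}f$. Then, for every other edge $f'$ entering $W$, use Lemma~\ref{lem:joint} to choose $c\in A$ with $cW=W$ and $cf=f'$, and add the tile $cM$ with chart $ca_M$. Each new part is attached along one edge and lies in the hitherto uncovered half-tree beyond that edge. Proceeding outwards, we obtain a partition with the following property.
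\begin{itemize}
\item[$(*)$] Every edge between two distinct parts joins a tile $M$ to a joint $W$. If it is oriented as $f\in\delta M$, then $W=W_f$ and $\tau(W)=a_M^{-1}f$.
\end{itemize}

A \textbf{move} from a part $M$ to a part $M'$ is an element $b\in A$ with $bM=M'$ such that either
\begin{itemize}
\item $M$ and $M'$ are tiles and $a_{M'}^{-1}ba_M\in L$, or
\item $M$ and $M'$ are joints and $\tau(M')\in L\tau(M)$.
\end{itemize}
Moves can be composed and inverted. Let $G$ be the group of all $g\in A$ that permute the parts and agree on each $\widehat M$ with a move from $M$ to $gM$.

The group $G$ is closed. Indeed, if $g_n\to g$ with $g_n\in G$, then $g_nM$ is eventually a fixed part $M'$. The elements that agree on $\widehat M$ with a move from $M$ to $M'$ form the product of a closed set and a compact group, so $g$ is one of them.

\begin{claim}\label{cl:extend}
Every move from $M$ to $M'$ agrees on $\widehat M$ with an element of $G$.
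\end{claim}

\begin{claimproof}
Let $b$ be the move, and let $f$ be an edge between $M$ and another part $N$, oriented from the tile to the joint. Then $bf$ joins $M'$ to a part $N'$. We show that there is a move $b'$ from $N$ to $N'$ with $b'f=bf$.

Suppose that $M$ is a tile, and put $\ell=a_{M'}^{-1}ba_M\in L$. By $(*)$ we have $N'=W_{bf}=bN$ and $\tau(N')=a_{M'}^{-1}bf=\ell\tau(N)$. So $b'=b$ works.

Suppose that $M$ is a joint, and choose $\ell\in L$ with $\tau(M')=\ell\tau(M)$. The element $b'=a_{N'}\ell a_N^{-1}$ is a move from $N$ to $N'$. By $(*)$ we have $b'f=a_{N'}\ell\tau(M)=a_{N'}\tau(M')=bf$.

Repeating this step outwards from $M$, we assign a move to every part, so that the moves of adjacent parts agree on the edge between them. They fit together into a map $g\colon T\to T$ that agrees with an element of $A$ on each ball of radius $1$. A locally bijective map between trees is an isomorphism. Since $A$ is $1$-closed, we get $g\in A$, and then $g\in G$.
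\end{claimproof}

\begin{claim}\label{cl:split}
If $e$ is an edge not contained in a tile, then $G_e\leq G^{++}$.
\end{claim}

\begin{claimproof}
Let $g\in G_e$, and let $g'\in A$ be equal to $g$ on $Z_e$ and trivial elsewhere. If a part $M$ does not contain $e$, then $g'$ agrees on $\widehat M$ with $g$ or with the identity. If $M$ contains $e$, then $M$ is a joint preserved by $g'$, so $g'$ is a move from $M$ to itself. Hence $g'\in G$. Both $g'$ and $g'^{-1}g$ are supported in half-trees.
\end{claimproof}

\begin{claim}\label{cl:all}
$G$ is transitive on the tiles, and $G=G^{++}$.
\end{claim}

\begin{claimproof}
Let $M$ be $Y$ or a joint. The group of moves from $M$ to itself is generated by elements fixing an edge of $\widehat M$ that lies in no tile. This is our hypothesis for $Y$, and it is Lemma~\ref{lem:joint}~(2) for a joint. By Claims~\ref{cl:extend} and~\ref{cl:split}, every such move agrees on $\widehat M$ with an element of $G^{++}$.

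By Lemma~\ref{lem:joint}~(1), all the tiles adjacent to a given joint therefore lie in one $G^{++}$-orbit. Since $T$ is connected, $G^{++}$ is transitive on the tiles. Given $g\in G$, we may thus multiply it by elements of $G^{++}$ so that it first preserves $Y$, and then fixes $\widehat Y$ pointwise. It then fixes an edge of $\delta Y$, so it lies in $G^{++}$ by Claim~\ref{cl:split}.
\end{claimproof}

\begin{claim}\label{cl:dense}
$G$ is geometrically dense.
\end{claim}

\begin{claimproof}
No joint contains a half-tree, by Lemma~\ref{lem:joint}. No tile does either: as $L$ is cocompact on $Y$, all the vertices of $Y$ are within bounded distance of $\delta Y$, whereas a half-tree contains arbitrarily large balls. Therefore, walking into a given half-tree, we can always leave the current part without turning back. By $(*)$, every half-tree contains both a tile and a joint.

Let $v$ be a vertex and $Z$ a half-tree. Then $Z$ contains a tile $gY$ at distance more than $d(v,Y)$ from the complement of $Z$, so $gv\in Z$. Hence $G$ is minimal.

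Let $\xi$ be an end, and choose a joint $W$ in a half-tree that avoids $\xi$. The rays from $W$ to $\xi$ leave $W$ through one particular edge. By Lemma~\ref{lem:joint}~(1) and Claim~\ref{cl:extend}, some element of $G$ preserves $W$ and moves that edge. It does not fix $\xi$.
\end{claimproof}

Assertion (1) follows from Claims~\ref{cl:all} and~\ref{cl:dense} and Lemma~\ref{lem:simple}. Assertion (2) follows from the definition of $G$ and Claim~\ref{cl:extend}. Finally, $G$ is transitive on the tiles and $L$ has finitely many orbits on $\delta Y$, so $G$ has finitely many orbits of parts. If $A$ is cocompact, then the stabilizer in $G$ of each part is cocompact on that part, by Lemma~\ref{lem:joint}~(3) and Claim~\ref{cl:extend}. This proves (3).
\end{proof}

\subsection{Limits of simple groups}

We prove Theorem~\ref{thm:main} inside any $1$-closed ambient group. This includes the universal groups of Burger and Mozes \cite{BM}, and it will be needed in \S\ref{sub:general}.

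\begin{theorem}\label{thm:ambient}
Let $A\leq\Aut(T)$ be $1$-closed and geometrically dense. The closure of the set of topologically simple groups in $\Sub(A)$ is the union of $\RR(A)$ and the set of finite simple subgroups of $A$.

If $A$ is non-discrete, then each $H\in\RR(A)$ is a limit of non-discrete, abstractly simple, geometrically dense closed subgroups of $A$. They can be chosen cocompact if $A^+$ is cocompact.
\end{theorem}

\begin{proof}
Let $H_n\to H$ with each $H_n$ topologically simple, and suppose that $H$ has a non-trivial finitely ramified finite quotient $F$. By Proposition~\ref{prop:open}, the group $H_n$ maps onto $F$ for large $n$, so $H_n\cong F$. Hence $F$ is simple and $|H|\leq|F|$, so that $H\cong F$.

Conversely, let $H\in\RR(A)$. We have $H\leq A^+$ by Corollary~\ref{cor:infinity}. If $A$ is discrete, then $A^+=A^{++}=1$ by Lemma~\ref{lem:simple}, and $H$ is trivial. Suppose that $A$ is non-discrete. Then its open subgroup $A^+$ is non-trivial, $1$-closed and geometrically dense, so we may assume that $A=A^+$.

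Suppose that $H$ is not cocompact. Given $R$, take $Y$ and $L$ from Lemma~\ref{lem:key}, and let $G$ be the group provided by Proposition~\ref{prop:completion}. Since $B(o,R)\subseteq Y$, every element of $G$ or of $H$ that moves $o$ by at most $R$ preserves $Y$. Hence $G$ and $H$ agree at scale $R$, as required.

If $H$ is cocompact, we argue as in \cite[Proposition~5.12]{CR}. The group $H$ is minimal because $T$ has no leaves. It has no infinite cyclic quotient by Corollary~\ref{cor:infinity}, so it fixes no end: otherwise the Busemann character would be such a quotient. Let $k\geq1$ and $G=\closure{k}{H}\leq A$. If $g\in G$ fixes the balls of radius $k$ around both endpoints of an edge $e$, then the automorphism equal to $g$ on $Z_e$ and trivial elsewhere lies in $G$. Hence $G^{++}$ is open and normal in $G$, and Corollary~\ref{cor:infinity}~(2) gives $H\leq G^{++}\leq\closure{k}{H}$. By Lemma~\ref{lem:simple}, the groups $G^{++}$ have the required properties, and they converge to $H$ as $k\to\infty$.
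\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:ambient} to $A=\Aut(T)$. If $A$ is non-discrete, then a cocompact topologically simple subgroup is infinite, so it belongs to $\RR(A)$ and lies in $A^+$. Its existence therefore implies that $A^+$ is cocompact.
\end{proof}

\subsection{Trees with a fixed end}

The next proof adapts to locally compact groups an argument of Kegel \cite{Kegel} on simple locally finite groups.

\begin{lemma}\label{lem:Kegel}
Let all the vertices of $T$ have degree at most $d$, where $d\geq2$. A topologically simple closed subgroup $G\leq\Aut(T)$ without hyperbolic elements has order at most $d!$.
\end{lemma}

\begin{proof}
The group $G$ stabilizes a vertex or an edge, or else it is the ascending union of the stabilizers of the vertices of a ray \cite[\S3]{Tits}. In all cases $G=\bigcup_nG_n$, where the $G_n$ form an ascending chain of compact open subgroups, and every composition factor of a finite quotient of $G_n$ has order at most $d!$. Suppose that $|G|>d!$. Then there are compact open subgroups $V\unlhd U\leq G$ with $|U/V|>d!$.

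Let $x\in U\setminus V$. The normal closure of $x$ in $G$ is dense. The normal closure of $x$ in that subgroup is dense too, since its normalizer is dense. Write $N_n(x)$ for the normal closure of $x$ in the normal closure of $x$ in $G_n$. For large $n$, the group $N_n(x)$ meets every coset of $V$ in $U$. This is witnessed by finitely many words in $x$ and elements of $G_n$, so it remains true when $x$ is slightly perturbed. As $U\setminus V$ is compact, a single $n$ with $U\leq G_n$ works for all $x$.

Let $N_0$ be the normal core of $V$ in $G_n$. Refine a chief series of $G_n/N_0$ to a composition series $N_0\unlhd\dots\unlhd N_r=G_n$, using partial products of the simple direct factors of each chief factor. Then every $N_i$ is normal in a normal subgroup of $G_n$, so $x\in N_i$ implies $N_n(x)\leq N_i$.

Take the least $i$ such that $N_{i+1}\cap U\not\leq V$. Then $(N_{i+1}\cap U)V=U$ and $N_i\cap U\leq V$. Thus $U/V$ is a quotient of a subgroup of $N_{i+1}/N_i$. This contradicts $|U/V|>d!$.
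\end{proof}

\begin{proposition}\label{prop:end}
Suppose that $\Aut(T)$ is minimal and fixes an end $\xi$. Then the degrees of $T$ have a maximum $q+1$. A closed subgroup of $\Aut(T)$ is a limit of topologically simple ones if and only if it is isomorphic to a quotient of the first term of a chain
$$S_0\leq S_1\leq\dots\leq S_r,$$
where $S_r$ is a simple subgroup of $\Sym(q)$ and $[S_{i+1}:S_i]\leq q$ for all $i$.
\end{proposition}

\begin{proof}
Regard the neighbor of a vertex $v$ in the direction of $\xi$ as its parent, and let $T_v$ be the subtree of descendants of $v$. By minimality, $\Aut(T)$ does not preserve the horoballs at $\xi$, so the Busemann character is non-trivial. Let $t$ map to a generator of its image. The translates of the axis of $t$ under the kernel form an invariant subtree, so they cover $T$. Hence the kernel is transitive on each horosphere, and the degree is a periodic function of the height.

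A topologically simple subgroup $J$ lies in the kernel, so it is finite by Lemma~\ref{lem:Kegel}. If $J\neq1$, it fixes some vertex and moves one of its children, so $J$ embeds in $\Sym(q)$. A limit $H$ of such groups is therefore finite. It fixes a vertex $v$ and acts faithfully on some ball around $v$. For $J$ close to $H$, the group $J_v$ thus maps onto $H$. The stabilizers in $J$ of the successive ancestors of $v$ form the desired chain.

Conversely, let $H$ be a quotient of $S_0$. Then $H$ is finite and fixes a ray towards $\xi$. Take $v_0$ far along this ray, and let $S_0$ act on $T_{v_0}$ through $H$. Suppose that $S_i$ acts on $T_{v_i}$. Choose a proper ancestor $v_{i+1}$ of $v_i$ with $q$ children, and let $w$ be its child with $v_i\in T_w$. Extend the action of $S_i$ trivially to $T_w$. Induction to $S_{i+1}$ gives an action on $[S_{i+1}:S_i]$ copies of $T_w$. We identify these with $T_w$ and with subtrees below other children of $v_{i+1}$, and we let $S_{i+1}$ fix the rest of $T_{v_{i+1}}$.

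After $r$ steps, we extend the action of $S_r$ trivially to $T$. Its image is a finite simple group. The stabilizer of $v_0$ is $S_0$, and it acts on $T_{v_0}$ as $H$ does. An elliptic element moving $o$ by at most $n$ fixes the $n$-th ancestor of $o$. So these simple groups converge to $H$ as $v_0\to\xi$.
\end{proof}

\subsection{Non-minimal trees}\label{sub:general}

Let $T$ be any locally finite tree and $A=\Aut(T)$. Suppose that $J\leq A$ is closed, topologically simple, and contains a hyperbolic element. Then $J$ fixes no end, since it has no infinite cyclic quotient. So $A$ fixes no end and has a unique minimal invariant subtree $X$. The group $J$ acts faithfully on $X$, and it has no non-trivial finite quotient.

We write $H^X$ for the group induced on $X$ by $H\in\Sub(A)$. It is closed because $A$ acts properly on $X$. For $x\in X$, let $D_x$ be the rooted tree formed by the vertices whose projection to $X$ is $x$. Then $A^X$ is the group of all automorphisms of $X$ that preserve the isomorphism types of the $D_x$. It is thus $1$-closed and geometrically dense. We have $1\neq J^X\leq(A^X)^+$ by Corollary~\ref{cor:infinity}, so $A^X$ is non-discrete by Lemma~\ref{lem:simple}. This justifies the hypotheses of Theorem~\ref{thm:general}, which we assume from now on. We take $o\in X$, and we write $B_X$ for balls in $X$.

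Let $T_n$ be the $n$-neighborhood of $X$ in $T$. Identify the rooted tree hanging from each vertex at distance exactly $n$ from $X$ with a fixed model of its isomorphism type. This gives a continuous homomorphic section of the restriction map from $A$ onto its image in $\Aut(T_n)$.

\begin{lemma}\label{lem:lift}
Let $H\in\Sub(A)$ act faithfully on $X$, and let $n\geq0$. Every $J\in\Sub(A^X)$ close enough to $H^X$ is the isomorphic image of a closed subgroup $G\leq A$ that agrees with $H$ at scale $n$.
\end{lemma}

\begin{proof}
Put $B=B_X(o,2n)$ and $D_x^n=D_x\cap T_n$. By faithfulness and compactness, there is $m$ such that for each $x\in B$, any element of $H$ fixing $B_X(x,m)$ pointwise also fixes $D^n_x$ pointwise. Let $J$ agree with $H^X$ at scale $4n+m$.

Let $j\in J$ and $x\in B$ satisfy $jx\in B$. Then $d(o,jo)\leq4n$, so some $h\in H$ agrees with $j$ on $B_X(x,m)$. The restriction $c(j,x)\colon D^n_x\to D^n_{jx}$ of $h$ depends only on $j|_{B_X(x,m)}$. Consequently
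$$c(j'j,x)=c(j',jx)\,c(j,x)$$
whenever $x$, $jx$ and $j'jx$ lie in $B$.

We extend this cocycle to all of $X$. Enlarge $B$ to a set $B'$ by adding one vertex $x$ from each $J$-orbit that misses $B$, and for these put $c(j,x)=\mathrm{id}$ for $j\in J_x$. For every vertex $x$ of $X$, choose $t_x\in J$ with $t_xx\in B'$ and a rooted isomorphism $\theta_x\colon D_x\to D_{t_xx}$, both trivial if $x\in B'$. The formula
$$c(j,x)=\theta_{jx}^{-1}\,c(t_{jx}jt_x^{-1},t_xx)\,\theta_x$$
defines a cocycle. It yields a continuous action of $J$ on $T_n$ by restrictions of elements of $A$, extending the action on $X$. The section above extends it to $T$. The image $G$ is closed and isomorphic to $J$.

Suppose that $j\in J$ and $h\in H$ move $o$ by at most $n$ and agree on $B_X(o,4n+m)$. Then $c(j,x)=h|_{D^n_x}$ for all $x\in B_X(o,n)$, so the lift of $j$ agrees with $h$ on $B(o,n)$. Hence $G$ and $H$ agree at scale $n$.
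\end{proof}

We note that a simple group $S$ that is a quotient of a subgroup $P\leq\Sym(m)$ embeds in $\Sym(m)$. Indeed, if $S\neq 1$ and $P$ is chosen minimal, then a proper point stabilizer of $P$ maps to a proper subgroup of $S$ of index at most $m$. It follows that the class of $q$-bounded groups contains $\Sym(m)$ for $m\leq q$, and that it is closed under subgroups, quotients and extensions.

\begin{lemma}\label{lem:embed}
Let $P$ be a second countable profinite group whose finite quotients are $q$-bounded, and let $Z$ be a half-tree of $X$. Then there is a continuous embedding $P\to A^X(Z)$ whose image fixes an end of $Z$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the class of finite groups that embed in $A^X(Z')$ for some half-tree $Z'$ of $X$. By Lemma~\ref{lem:standard}~(3), they then do so for every half-tree.

Let $2\leq m\leq q$ be an integer. There is an oriented edge $e$ of $X$ whose terminus has $m$ neighbors in a single $A_e$-orbit. The $m$ half-trees beyond these neighbors are isomorphic, compatibly with the types of the $D_x$. If $Z_1$ is one of them, then $A^X(Z_e)$ contains $A^X(Z_1)\wr\Sym(m)$. So $\mathcal K$ is closed under $K\mapsto K\wr\Sym(m)$.

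A non-trivial $q$-bounded group has a proper subgroup $K$ of some index $m\leq q$, and it embeds in $K\wr\Sym(m)$. By induction on the order, $\mathcal K$ contains all the $q$-bounded groups.

Finally, $P$ embeds in a countable product of its finite quotients. We let these act on pairwise disjoint half-trees inside $Z$, all of which avoid one further half-tree contained in $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $H$ be a limit of topologically simple groups $J$ containing hyperbolic elements. These groups are infinite, so (i) follows from Proposition~\ref{prop:open}, applied to the action of $A$ on $X$.

Let $e$ be an edge of $X$. Filter $(A^X)_e$ by the pointwise stabilizers of the successive neighborhoods of $e$. Each factor embeds in a product of groups $\Sym(m)$ with $m\leq q$. As $J$ is faithful on $X$, the finite quotients of $J_e$ are therefore $q$-bounded. A given finite quotient of $H_e$ factors through the action on a finite ball, so it is a quotient of $J_e$ when $J$ is close to $H$. This proves (ii).

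Conversely, suppose first that $H$ satisfies (i) and is faithful on $X$. Then $H^X\in\RR(A^X)$. By Theorem~\ref{thm:ambient}, the group $H^X$ is a limit of geometrically dense simple groups, and these contain hyperbolic elements. By Lemma~\ref{lem:lift}, they lift to simple groups converging to $H$.

Suppose now that $H$ satisfies (i) and (ii) and is not cocompact on $X$. It suffices to find, for each $R$, a closed subgroup that agrees with $H$ at scale $R$, satisfies (i), and is faithful on $X$. Let $Y\subseteq X$ and $L\leq H$ be given by Lemma~\ref{lem:key} for the action on $X$. Here $\delta Y$ is taken in $X$, and for $f\in\delta Y$ we denote by $Z_f$ the corresponding half-tree of $T$.

Let $f$ run over representatives of the $L$-orbits in $\delta Y$. By (ii), Lemma~\ref{lem:embed} and the section $A^X\to A$, there is a continuous homomorphism $\iota_f\colon L_f\to A(Z_f)$ such that $L_f$ acts faithfully on $X$ through $\iota_f$ and fixes an end of $X\cap Z_f$. For $f'\in Lf$, choose $t_{f'}\in L$ with $t_{f'}f=f'$, taking $t_f=1$. For $h\in L$, let $\rho(h)$ be equal to $h$ outside all the half-trees $Z_{f'}$, and to
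$$t_{hf'}\,\iota_f(t_{hf'}^{-1}ht_{f'})\,t_{f'}^{-1}\quad\text{on }Z_{f'}.$$
Then $\rho\colon L\to A$ is a continuous homomorphism. It is proper because $\rho(h)o=ho$, so $H'=\rho(L)$ is closed.

The ball $B(o,R)$ meets none of the $Z_{f'}$, so $H'$ agrees with $H$ at scale $R$. If $\rho(h)$ is trivial on $X$, then $h\in L_f$ and $\iota_f(h)$ is trivial on $X$, so $h=1$. Thus $H'$ is faithful on $X$. Each $\rho(L_f)$ fixes vertices of $X$ arbitrarily far from $Y\supseteq H'o$, so it is killed by every quotient that is finitely ramified on $X$. These groups normally generate $H'$ by Lemma~\ref{lem:key}~(3). Hence $H'$ satisfies (i).
\end{proof}

\begin{remark}\label{rem:fails}
The following variant of \cite[Lemma~5.14]{CR} shows that (i) and (ii) do not suffice for cocompact unfaithful groups. Let $T$ be obtained from the $7$-regular tree $X$ by attaching two leaves to every vertex, so that $q=6$. Let $F\leq\Sym(7)$ be the Frobenius group of order $21$. The Burger--Mozes group $U(F)^+\leq\Aut(X)$ is simple and edge-transitive, with local action $F$ \cite[\S3.2]{BM}. Put
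$$H=\Big(\prod_{x\in X}\Z/2\Z\Big)\rtimes U(F)^+\leq\Aut(T).$$
An open normal subgroup of finite index contains $U(F)^+$ and almost all the factors $\Z/2\Z$, hence all of them. So (i) holds. Condition (ii) holds because the composition factors of the finite quotients of $H_e$ have order $2$ or $3$.

A group $J$ close to $H$ is edge-transitive on $X$ with local action $F$, so the vertex stabilizers of $J^X$ are pro-$\{3,7\}$. But $J$ also contains an element that swaps the two leaves at some vertex. Hence the action of $J$ on $X$ is neither trivial nor faithful, and $J$ is not topologically simple.
\end{remark}

\section{Buildings}

Let $\Delta$ be an infinite irreducible locally finite thick building, and let $\Aut(\Delta)$ be its group of type-preserving automorphisms. A subgroup is \textbf{Weyl-transitive} if it is transitive on the ordered pairs of chambers at any given Weyl distance. By \cite[Proposition~6.2]{CR}, if $H$ is closed and Weyl-transitive, then $H^{(\infty)}$ is topologically simple and equal to the monolith $\Mon(H)$, the intersection of the non-trivial closed normal subgroups of $H$. The following result removes the common cocompact subgroup from \cite[Corollary~6.3]{CR}, and the restriction on the Weyl group from \cite[Corollary~6.8]{CR}.

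\begin{corollary}\label{cor:buildings}
If $H_n\to H$ in $\Sub(\Aut(\Delta))$ and $H$ is Weyl-transitive, then
$$[H:\Mon(H)]\leq\liminf_{n\to\infty}\,[H_n:H_n^{(\infty)}].$$
In particular, the topologically simple Weyl-transitive groups form a closed subset of $\Sub(\Aut(\Delta))$.
\end{corollary}

\begin{proof}
Buildings are simply $2$-connected \cite[Theorem~4.3]{Ronan}. That is, the fundamental group of the chamber graph is normally generated by loops lying in residues of rank at most~$2$. The spherical ones among these residues have bounded diameter. The others are trees, and the fundamental groups of their chamber graphs are normally generated by triangles. So the chamber graph is coarsely simply connected, and the inequality follows from Theorem~\ref{thm:graphs}.

Weyl-transitivity asks that a subgroup meet each member of a family of compact open subsets of $\Aut(\Delta)$, so it is a closed condition. If the $H_n$ are topologically simple and Weyl-transitive, then they are infinite and $H_n=H_n^{(\infty)}$. Hence $H=\Mon(H)$ is topologically simple.
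\end{proof}

\end{document}
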